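\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbb P}
\newcommand{\ee}{\mathbf e}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

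\title[Optimal gradient integrability near boundaries]{Optimal integrability of gradients near boundaries away from a localized force for the Stokes and Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite energy solutions of the Stokes and Navier--Stokes equations with the no-slip condition, in a half space or a smooth bounded domain of dimension $n\ge2$, driven by a localized divergence free force. Chang and Kang showed that, for $q>6$, the gradient can fail to be in $L^q$ near the boundary away from the force. We prove that this happens for every $q>3$, and that this range is optimal. More precisely, for forces in $L^s_tL^p_x$ and all $1<s,p<\infty$ we find the exact integrability of the gradient, endpoint included. We also prove that the nonlinearity alone cannot create such singularities: in the absence of a force, the gradient of any weak solution of the Navier--Stokes equations in the energy class is continuous up to the boundary wherever the velocity is locally bounded.
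\end{abstract}

\maketitle

\section{Introduction}

We study the non-stationary Stokes system with the no-slip condition,
\begin{equation}\label{SS}
\left\{\begin{array}{ll}
w_t-\Delta w+\na\Pi=f,\quad \dv w=0&\text{in }\Om\times(0,1),\\[1mm]
w=0&\text{on }\pa\Om\times(0,1).
\end{array}\right.
\end{equation}
Throughout, $n\ge2$ and $\Om$ is either the half space $\mathbb R^n_+$ or a bounded domain in $\mathbb R^n$ with $C^\infty$ boundary. The force vanishes outside a compact set $K\subset\bOm$, and we ask how regular $w$ is near the boundary points outside $K$.

A solution of the heat equation would be smooth there. For the Stokes system, the pressure carries irregularity in time to distant points, and the no-slip condition turns it into irregularity in space. Kang \cite{Kang05} was the first to find a solution with unbounded normal derivative, by prescribing a flux on a distant part of the boundary. Boundary data were also used in \cite{CK20,CK23,CK24,KLLT,KM}; in particular, the solutions in \cite{KLLT} have finite global energy. Seregin and \v Sver\'ak \cite{SS} gave a shear flow which vanishes on the whole boundary, but has infinite energy.

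Chang and Kang \cite{CK} obtained both properties at once. For $\Om=\mathbb R^n_+$, $n\ge3$, they used a divergence free force which behaves like $x_n^{-\beta}(t-\frac12)^{-\alpha}$ with $0<\alpha<1$. By \cite[Theorem 1.3]{CK}, the solution has finite energy if $0<\beta<\frac12$, and $\pa_{x_n}w\notin L^q$ near certain conical parts of the boundary if
\begin{equation}\label{CKrange}
q>6,\qquad 2+\frac3q<2\alpha+\beta .
\end{equation}
They gave a similar example for the Navier--Stokes equations, and remarked that $q>3$ can be reached if finite energy is given up. To our knowledge, \eqref{CKrange} is the best range known for finite energy solutions which vanish on the whole boundary.

Our objective is to find the exact range. We begin with the class of forces.

\begin{assumption}\label{force}
Let $1<s,p<\infty$ and let $K\subset\bOm$ be compact. We write $f\in\cF^{s,p}(K)$ if $f\in L^s(0,1;L^p(\Om))$, $f=0$ outside $K$, and for a.e.\ $t$
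\begin{equation}\label{sol}
\int_\Om f(x,t)\cdot\na\phi(x)\,dx=0\qquad\text{for all }\phi\in C^1(\bOm).
\end{equation}
\end{assumption}

Condition \eqref{sol} says that $\dv f=0$ and that the normal component of $f$ vanishes on $\pa\Om$, as in \cite{CK}. Let $L^2_\sigma$ and $V$ be the closures of the divergence free fields of class $C_c^\infty(\Om)$ in $L^2$ and in $H^1$, and let
\[
\cE=L^\infty(0,1;L^2_\sigma)\cap L^2(0,1;V).
\]

\begin{defin}\label{weak}
Let $f\in L^1(0,1;L^\rho(\Om))$ for some $1<\rho\le2$. A field $w\in\cE$ is a weak solution of \eqref{SS} if
\begin{equation}\label{weakform}
\int_0^1\!\!\int_\Om\big(\na w:\na\Psi-w\cdot\Psi_t-f\cdot\Psi\big)\,dx\,dt=0
\end{equation}
for all divergence free $\Psi\in C_c^\infty(\Om\times(0,1))$.
\end{defin}

We take the representative which is weakly continuous from $[0,1]$ to $L^2$. The initial value is arbitrary unless it is specified.

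We write $\Om_r(x)=\Om\cap B_r(x)$. We fix $d\in C^\infty(\bOm)$, with $0<d\le1$ in $\Om$, which equals the distance to $\pa\Om$ in a strip along $\pa\Om$ and equals $1$ outside a wider strip. The normal derivative is $\pa_d=\na d\cdot\na$. Our results are governed by the number
\begin{equation}\label{kappa}
\ka=\min\{\ka_1,\ka_2\},\qquad \ka_1=\frac2s+\frac1p-2,\qquad \ka_2=\frac{2/s-1}{3-2/p}.
\end{equation}
Since $\ka_2-\frac12=(\ka_1-\frac12)/(3-\frac2p)$, we have $\ka=\ka_1$ if $\ka_1\le\frac12$, and $\ka=\ka_2\in(\frac12,1)$ otherwise.

The first theorem provides singular solutions.

\begin{theo}\label{thm-sing}
Let $\ka\ge0$ and $K=\bOm\cap\overline{B_{r_*}(x_*)}$, where $x_*\in\pa\Om$ and $r_*>0$ are arbitrary. There are $f\in\cF^{s,p}(K)$ and a weak solution $w$ of \eqref{SS} with $w(0)=0$ which satisfies the energy identity, is locally bounded in $(\bOm\setminus K)\times[0,1]$, and has the following property. For every $x_0\in\pa\Om\setminus K$, every $r>0$ and every nonempty open interval $I\subset(0,1)$,
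\begin{equation}\label{blow}
\norm{\pa_dw}_{L^q(\Om_r(x_0)\times I)}=\infty\qquad
\begin{cases}\text{for all }q>3/\ka,&\text{if }\ka>0,\\ \text{for }q=\infty,&\text{if }\ka=0.\end{cases}
\end{equation}
\end{theo}

The second theorem shows that nothing worse can occur.

\begin{theo}\label{thm-reg}
Let $K\subset\bOm$ be compact, $f\in\cF^{s,p}(K)$, and let $w$ be any weak solution of \eqref{SS}. Put $D=(\bOm\setminus K)\times(0,1]$.
\begin{itemize}
\item[(i)] If $\ka>0$, then $\na w\in L^{3/\ka}_{\rm loc}(D)$.
\item[(ii)] If $\ka=0$, then $\na w\in L^q_{\rm loc}(D)$ for all $q<\infty$.
\item[(iii)] If $\ka<0$, then $\na w$ is continuous in $D$.
\end{itemize}
\end{theo}

\begin{rem}
\begin{itemize}
\item[(i)] We always have $\ka<1$, and $\ka\to1$ as $s,p\to1$. Hence a finite energy solution with $\na w\notin L^q_{\rm loc}(D)$ exists, for some force as in Assumption \ref{force}, if and only if $q>3$. Dropping \eqref{sol} does not enlarge this range; see Remark \ref{nonsol}.
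\item[(ii)] The force in \cite{CK} lies in $L^s_tL^p_x$ for $s<1/\alpha$ and $p<1/\beta$, so \eqref{CKrange} corresponds to $\ka=\ka_1<\frac12$. The exponent $6$ is the point where the two expressions in \eqref{kappa} meet. Below it, finiteness of the energy gives additional regularity, and the threshold is $3/\ka_2$ rather than $3/\ka_1$.
\end{itemize}
\end{rem}

We next consider the Navier--Stokes equations
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
u_t-\Delta u+\dv(u\otimes u)+\na\Pi=f,\quad \dv u=0&\text{in }\Om\times(0,1),\\[1mm]
u=0&\text{on }\pa\Om\times(0,1).
\end{array}\right.
\end{equation}
Weak solutions $u\in\cE$ are defined by adding $-u\otimes u:\na\Psi$ to the integrand in \eqref{weakform}. No energy inequality is required. The threshold turns out to be the same.

\begin{theo}\label{thm-NS}
\begin{itemize}
\item[(i)] Theorem \ref{thm-sing} holds with \eqref{NS} in place of \eqref{SS}.
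\item[(ii)] Let $f\in\cF^{s,p}(K)$ and let $u$ be a weak solution of \eqref{NS} which is bounded in $\Om_R(x_0)\times(t_1,t_2)$, where $x_0\in\bOm$ and $B_R(x_0)\cap K=\emptyset$. Then $u$ satisfies the conclusions of Theorem \ref{thm-reg} with $D=(\bOm\cap B_R(x_0))\times(t_1,t_2]$.
\end{itemize}
\end{theo}

Finally, one may ask whether a rough force is needed at all. A weak solution of \eqref{NS} may be singular somewhere, and the convection term at such a point acts on the rest of the boundary as a rough, distant force. We show that it never makes the gradient unbounded.

\begin{theo}\label{thm-free}
Let $f=0$, or more generally $f\in(L^2\cap L^\rho)(\Om\times(0,1))$ for some $\rho>n+2$. If a weak solution $u$ of \eqref{NS} is bounded in $\Om_R(x_0)\times(t_1,t_2)$, where $x_0\in\bOm$, then $\na u$ is continuous in $(\bOm\cap B_R(x_0))\times(t_1,t_2]$.
\end{theo}

\begin{rem}
By the examples above, Theorem \ref{thm-free} is false for local solutions. The closest results known to us assume integrability of the pressure. If $\Pi\in L^{r_0}_tL^{q_0}_x$ locally, with $1<q_0,r_0<\infty$, then $\na^2u\in L^{r_0}_tL^q_x$ for all $q<\infty$ near a boundary point where $u$ is bounded; see Chen, Liang and Tsai \cite[Theorem 1.5]{CLT}. H\"older continuity of the gradient is obtained when $r_0>2$; see \cite[Theorem 1.5]{CK23}. For three dimensional Leray--Hopf solutions, maximal regularity \cite{GS} gives only $r_0<2$. Theorem \ref{thm-free} closes this gap without using the pressure. For suitable weak solutions in three dimensions, it applies outside a set of zero one-dimensional parabolic Hausdorff measure, by \cite{CKN,Ser,SSS}. We do not know whether $\na u$ must be H\"older continuous.
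\end{rem}

Instead of explicit kernels, we use one local lemma for the resolvent problem. It says that every local solution is a harmonic gradient multiplied by the classical Stokes layer profile, up to a small remainder. Its proof uses conormal vector fields, a familiar tool in boundary layer theory (see, e.g., \cite{MR}), and an Agmon type weight. Pointwise resolvent bounds in the half space, based on explicit formulas, can be found in \cite{MMP}. The bound with $\ka_2$ relies on Kato's boundary corrector \cite{Kato}, used with a thickness that depends on the time frequency. Our singular forces are built from curls of stream functions, as in \cite{CK}. The new point is to cut off the stream function in a layer much thinner than the parabolic one.

Section \ref{sec2} collects known estimates and states two local lemmas. Section \ref{sec3} states five propositions, which are proved in Section \ref{sec4}. Theorems \ref{thm-sing} and \ref{thm-reg} are proved in Section \ref{sec5}, and Theorems \ref{thm-NS} and \ref{thm-free} in Section \ref{sec6}. The Appendix contains the proofs of the local lemmas.

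\section{Preliminaries}\label{sec2}

We write $\norm{\cdot}_\rho$ for the norm of $L^\rho(\Om)$, $\rho'$ for the conjugate exponent, and $\pr{\cdot}{\cdot}$ for the bilinear pairing on $\Om$. For matrix fields, $(\dv F)_i=\sum_j\pa_jF_{ij}$. We fix $\eta\in C^\infty(\mathbb R)$ with $\eta=1$ on $(-\infty,\frac12]$ and $\eta=0$ on $[1,\infty)$, and an integer $j_0>\frac n2+2$. We shall use Hardy's inequality and the trace inequality,
\begin{equation}\label{hardy}
\norm{v/d}_2\le C\norm v_{H^1}\quad(v\in H^1_0),\qquad
\norm v_{L^2(\{d\le\ell\})}\le C\ell^{1/2}\norm v_{H^1}\quad(v\in H^1,\ 0<\ell\le1).
\end{equation}

Let $\bP$ be the Helmholtz projection, which is bounded on $L^\rho$ for $1<\rho<\infty$ and on $H^{j_0}$. Let $A$ be the Stokes operator, and put
\begin{gather*}
\Sigma=\{\la\in\mathbb C:|\la|\ge1,\ |\arg\la|\le\tfrac{3\pi}4\},\qquad \mu=|\la|^{1/2},\\
\cR_\la=(\la+A)^{-1}\bP,\qquad S(t)=e^{-tA}\bP,\qquad \cT g(t)=\int_0^tS(t-\tau)g(\tau)\,d\tau .
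\end{gather*}
The operators $\cR_\la$ and $S(t)$ are symmetric for $\pr\cdot\cdot$. We define $S(t)\dv F$ by $\pr{S(t)\dv F}\varphi=-\pr F{\na S(t)\varphi}$. We recall the following standard facts, in which $1<\rho<\infty$.

\smallskip
\noindent$\bullet$ \emph{Resolvent estimate} \cite{FS}. For $\la\in\Sigma$ and $g\in L^\rho$, the field $z=\cR_\la g$ is the unique divergence free solution in $W^{2,\rho}\cap W_0^{1,\rho}$ of $\la z-\Delta z+\na\pi=g$ with $\na\pi\in L^\rho$, and
\begin{equation}\label{res}
\mu^2\norm z_\rho+\mu\norm{\na z}_\rho+\norm{\na^2z}_\rho+\norm{\na\pi}_\rho\le C\norm g_\rho .
\end{equation}
For $0<t\le1$ we have $S(t)=\frac1{2\pi i}\int_{t^{-1}\pa\Sigma}e^{\la t}\cR_\la\,d\la$. By duality and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{semi}
\norm{S(t)g}_\rho\le C\norm g_\rho,\qquad
\norm{S(t)\dv F}_{\rho_1}\le Ct^{-\frac12-\frac n2(\frac1\rho-\frac1{\rho_1})}\norm F_\rho\quad(\rho\le\rho_1\le\infty).
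\end{equation}
Moreover, $S(t)$ and $S(t)\dv$ map $L^\rho$ into $C^1_b(\bOm)$, and are norm continuous in $t>0$ as such operators.

\smallskip
\noindent$\bullet$ \emph{Maximal regularity} (\cite{GS}, together with the description of $D(A^{1/2})$ in \cite{BM,Giga}). With norms taken over $\Om\times(0,1)$,
\begin{equation}\label{max}
\norm{\cT g}_{W^{2,1}_\rho}\le C\norm g_{L^\rho},\qquad \norm{\na\cT\dv F}_{L^\rho}\le C\norm F_{L^\rho}.
\end{equation}
In particular, $\na\cT g$ is continuous in $\bOm\times[0,1]$ if $\rho>n+2$.

\smallskip
\noindent$\bullet$ \emph{Energy estimate} \cite{Sohr}. If $g\in L^1_tL^2_x+L^2_tH^{-1}_x$, then $\cT g\in C([0,1];L^2_\sigma)$ satisfies the energy identity, and
\begin{equation}\label{energy}
\norm{\cT g}_\cE\le C\norm g_{L^1_tL^2_x+L^2_tH^{-1}_x}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Local stationary estimate} (\cite{GM,Kang04} and scaling). There is $r_0>0$ with the following property. Let $x\in\bOm$, $r\le r_0$, and let $v$ solve $-\Delta v+\na\pi=g$, $\dv v=0$ in $\Om_{2r}(x)$, with $v=0$ on $\pa\Om\cap B_{2r}(x)$. Then
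\begin{equation}\label{stat}
r\norm{\na v}_{L^2(\Om_r(x))}+r^2\norm{\na^2v}_{L^2(\Om_r(x))}\le C\norm v_{L^2(\Om_{2r}(x))}+Cr^2\norm g_{L^2(\Om_{2r}(x))}.
\end{equation}

\smallskip
If $u\in\cE$ and $1<\rho<\frac n{n-1}$, then $u\otimes u\in L^{2\rho'/n}_tL^\rho_x$, where $2\rho'/n>2$. By density (see \cite[Chapter III]{Galdi}), the weak formulations extend to test fields with values in $V\cap W^{1,\rho'}$. Testing with $S(t-\tau)\varphi$, $\varphi\in C_c^\infty(\Om)$, we obtain for weak solutions of \eqref{SS} and \eqref{NS}, respectively,
\begin{equation}\label{duhamel}
w=S(\cdot)w(0)+\cT f,\qquad u=S(\cdot)u(0)+\cT f-\cT\dv(u\otimes u).
\end{equation}
Conversely, fields in $\cE$ which satisfy \eqref{duhamel} are weak solutions.

We now state the local lemmas. For $\la\in\Sigma$, we call $z\in L^2(\Om_r(x_0))$ a \emph{$\la$-solution} in $\Om_r(x_0)$ if it is smooth in $\bOm\cap B_r(x_0)$ and, for some $\pi$,
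\[
\la z-\Delta z+\na\pi=0,\quad\dv z=0\quad\text{in }\Om_r(x_0),\qquad z=0\quad\text{on }\pa\Om\cap B_r(x_0).
\]
By elliptic regularity, $W^{1,\rho}$ solutions of this system are automatically smooth. The \emph{harmonic part} of $z$ is
\[
H=-\la^{-1}\na\pi=z-\la^{-1}\Delta z .
\]
We note that $\operatorname{Re}\sqrt\la\ge\mu/3$ on $\Sigma$, and introduce the weights
\[
\omega_\mu=1+\mu e^{-\mu d/3},\qquad \varpi_t=\omega_{1/\sqrt t}\quad(0<t\le1).
\]
For bounded $U\subset\bOm$ and $1\le q\le\infty$ we have
\begin{equation}\label{weight}
\norm{\omega_\mu}_{L^q(U)}\le C\mu^{1-1/q}.
\end{equation}

\begin{lemm}\label{local}
Let $x_0\in\bOm$, $0<r\le1$, $\la\in\Sigma$, and let $z$ be a $\la$-solution in $\Om_r(x_0)$ with harmonic part $H$. Write
\begin{equation}\label{expansion}
z=\big(1-e^{-\sqrt\la\,d}\big)H+b,\qquad M=\norm z_{L^2(\Om_r(x_0))}.
\end{equation}
There are $C$ and $N$, depending only on $\Om$, such that in $\Om_{r/2}(x_0)$
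\begin{equation}\label{loc1}
\sum_{j\le j_0}|\na^jH|+\mu|b|+|\na b|\le Cr^{-N}M.
\end{equation}
In particular, in the same set,
\begin{equation}\label{loc2}
|z|\le Cr^{-N}M,\qquad \mu|z-H|+|\na z|\le Cr^{-N}\omega_\mu M.
\end{equation}
\end{lemm}

\begin{lemm}\label{negative}
Let $x_0\in\bOm$, $0<R\le1$, and let $Y$ be the Hilbert space of fields in $H^{j_0}(\Om)$ which vanish outside $B_R(x_0)$. Every $\la$-solution $z$ in $\Om_R(x_0)$ satisfies
\[
\norm z_{L^2(\Om_{R/2}(x_0))}\le C\norm z_{Y^*}+C|\la|^{-1}\norm z_{L^2(\Om_R(x_0))},
\]
where $C$ depends only on $\Om$ and $R$.
\end{lemm}

Both lemmas are proved in the Appendix.

\section{Stokes equations with a localized force}\label{sec3}

The first proposition estimates the resolvent and the semigroup away from the support of the data.

\begin{prop}\label{off}
Let $x\in\bOm$ and $0<\de\le1$. Let $F\in L^1\cap L^\rho$, $1<\rho<\infty$, and let $g\in L^p$ have compact support and satisfy \eqref{sol}. Assume that $F$ and $g$ vanish in $B_{2\de}(x)$. Then, for $0<t\le1$ and $j=0,1$,
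\begin{align}
|\na^jS(t)\dv F(x)|&\le C\varpi_t(x)^j\int_\Om\varpi_t|F|\,dy,\label{offF}\\
|\na^jS(t)g(x)|&\le Ct^{1/2}\varpi_t(x)^j\int_\Om\varpi_t|g|\,dy.\label{offg}
\end{align}
If also $F\in C_c^\infty(\bOm)$, then for $\la\in\Sigma$
\begin{equation}\label{offR}
|\na^j\cR_\la\dv F(x)|\le C|\la|^{-1}\omega_\mu(x)^j\int_\Om\omega_\mu|F|\,dy.
\end{equation}
The constants depend only on $\Om$ and $\de$.
\end{prop}

Combined with Hardy's inequality, this is just enough to control a distant convection term.

\begin{prop}\label{far}
Let $u\in\cE$, and let $F$ satisfy $|F|\le|u|^2$ and vanish in $\Om_R(x_0)\times(0,1)$, where $x_0\in\bOm$. Then $\cT\dv F$ and $\na\cT\dv F$ are continuous in $(\bOm\cap B_R(x_0))\times[0,1]$.
\end{prop}

The next two propositions give the upper bounds associated with $\ka_1$ and $\ka_2$. Only the second one uses the energy of the solution.

\begin{prop}\label{first}
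Let $f\in\cF^{s,p}(K)$ and $D_0=(\bOm\setminus K)\times[0,1]$. Then $\cT f$ is locally bounded in $D_0$. Its gradient is in $L^{3/\ka_1}_{\rm loc}(D_0)$ if $\ka_1>0$, is in $L^q_{\rm loc}(D_0)$ for all $q<\infty$ if $\ka_1=0$, and is continuous in $D_0$ if $\ka_1<0$.
\end{prop}

\begin{prop}\label{second}
Let $\ka>\frac12$ and $f\in\cF^{s,p}(K)$. Let $F$ be as in Proposition \ref{far}, with $R\le1$ and $B_R(x_0)\cap K=\emptyset$. If $w=\cT(f+\dv F)$ belongs to $\cE$, then $\na w\in L^{3/\ka}(\Om_{R/4}(x_0)\times(0,1))$.
\end{prop}

We now introduce the profiles of the singular forces. Let $K$ be as in Theorem \ref{thm-sing}, and choose the axes so that the $x_n$-axis is normal to $\pa\Om$ at $x_*$. Fix $\psi\in C_c^\infty(B_{r_*}(x_*))$ with $\pa_1\psi(x_*)\ne0$. Let $\mathbb J$ be the matrix whose only nonzero entries are $\mathbb J_{1n}=1$ and $\mathbb J_{n1}=-1$. For $0<\ell\le1$ we set
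\[
a=\dv(\psi\mathbb J)=(\pa_n\psi,0,\dots,0,-\pa_1\psi),\qquad F_\ell=\eta(d/\ell)\psi\mathbb J,\qquad a_\ell=a-\dv F_\ell .
\]
The field $a$ is divergence free, but it crosses the boundary. The field $a_\ell$ is divergence free and belongs to $C_c^\infty(\Om)$, with support in $K$; it closes the stream lines of $a$ inside a layer of thickness $\ell$. For $1\le\rho<\infty$,
\begin{equation}\label{aell}
\norm{a_\ell}_\rho\le C\ell^{-1+1/\rho},\qquad\norm{F_\ell}_\rho\le C\ell^{1/\rho}.
\end{equation}

\begin{prop}\label{lower}
Every nonempty relatively open subset of $\pa\Om\setminus K$ contains a point $x_1$ with the following property. There are a unit vector $\ee$, constants $c,\de,\ep\in(0,1)$ and $\mu_0\ge1$ such that
\[
\ee\cdot\pa_d(\la\cR_\la a_\ell)(x)\ge c\mu
\]
whenever $\la=\mu^2$, $\mu\ge\mu_0$, $\mu\ell\le\ep$, $x\in\bOm\cap B_\de(x_1)$ and $d(x)\le1/\mu$.
\end{prop}

\section{Proofs of Propositions}\label{sec4}

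\subsection{Proof of Proposition \ref{off}}

We apply Lemma \ref{local} twice, first near the data and then near $x$. By approximation we may assume that $F\in C_c^\infty(\bOm)$. Let $\varphi\in C_c^\infty(\Om_\de(x))$ with $\norm\varphi_2\le1$, and let $\zeta=\cR_\la\varphi$, with pressure $\pi\in C^\infty(\bOm)$. By \eqref{res}, $\norm\zeta_2\le C|\la|^{-1}$. If $|y-x|\ge2\de$, then $\zeta$ is a $\la$-solution in $\Om_\de(y)$, and \eqref{loc2} gives
\begin{equation}\label{zeta}
|\zeta(y)|\le C|\la|^{-1},\qquad \mu|\zeta(y)+\la^{-1}\na\pi(y)|+|\na\zeta(y)|\le C|\la|^{-1}\omega_\mu(y).
\end{equation}
Since $\zeta=0$ on $\pa\Om$ and $g$ satisfies \eqref{sol},
\[
\pr{\cR_\la\dv F}\varphi=-\pr F{\na\zeta},\qquad\pr{\cR_\la g}\varphi=\pr g{\zeta+\la^{-1}\na\pi}.
\]
Taking the supremum over $\varphi$, we find
\[
\norm{\cR_\la\dv F}_{L^2(\Om_\de(x))}\le\frac C{|\la|}\int_\Om\omega_\mu|F|,\qquad
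\norm{\cR_\la g}_{L^2(\Om_\de(x))}\le\frac C{\mu|\la|}\int_\Om\omega_\mu|g|.
\]
Both fields are $\la$-solutions in $\Om_\de(x)$. Hence \eqref{loc2} yields \eqref{offR} and
\[
|\na^j\cR_\la g(x)|\le C\mu^{-1}|\la|^{-1}\omega_\mu(x)^j\int_\Om\omega_\mu|g|.
\]
On the contour $t^{-1}\pa\Sigma$ we have $\mu^{-1}\le t^{1/2}$ and $\omega_\mu\le|\la t|^{1/2}\varpi_t$. Also, the integral of $|e^{\la t}|\,|\la t|\,|\la|^{-1}$ along this contour is finite and independent of $t$. Integration gives \eqref{offF} and \eqref{offg}.\qed

\subsection{Proof of Proposition \ref{far}}

Let $U=\bOm\cap\overline{B_{R'}(x_0)}$ with $R'<R$. For $0<t\le1$ we have $\varpi_t\le2t^{-1/2}$ and
\[
t^{-1/2}\varpi_t=t^{-1/2}+t^{-1}e^{-d/(3\sqrt t)}\le t^{-1/2}+Cd^{-2}.
\]
Therefore \eqref{offF} and \eqref{hardy} give, for a.e.\ $\tau<t$,
\[
\norm{S(t-\tau)\dv F(\tau)}_{C^1(U)}\le C(t-\tau)^{-1/2}\norm{u(\tau)}_2^2+C\norm{u(\tau)}_{H^1}^2 .
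\]
Let $v_\ep(t)=\int_0^{(t-\ep)_+}S(t-\tau)\dv F(\tau)\,d\tau$. Since $F\in L^1_tL^\rho_x$ for some $\rho>1$, we have $v_\ep\in C([0,1];C^1(U))$. Moreover,
\[
\norm{\cT\dv F(t)-v_\ep(t)}_{C^1(U)}\le C\ep^{1/2}\norm u_{L^\infty_tL^2_x}^2+C\int_{(t-\ep)_+}^t\norm{u(\tau)}_{H^1}^2\,d\tau .
\]
The right side tends to zero as $\ep\to0$, uniformly in $t$.\qed

\subsection{Proof of Proposition \ref{first}}

Let $U=\bOm\cap\overline{B_r(x_0)}$ be disjoint from $K$. By \eqref{offg}, \eqref{weight} and H\"older's inequality, we have for $g=f(\tau)$ and $1\le q\le\infty$
\begin{equation}\label{LpLq}
\norm{S(t)g}_{L^\infty(U)}\le C\norm g_p,\qquad\norm{\na S(t)g}_{L^q(U)}\le Ct^{\frac1{2q}-\frac1{2p}}\norm g_p .
\end{equation}
The first bound shows that $\cT f$ is bounded in $U\times[0,1]$.

If $\ka_1>0$, let $q=3/\ka_1$. Then $q>\max\{s,p\}$, the number $\theta=\frac1{2p}-\frac1{2q}$ lies in $(0,1)$, and $\frac1q=\frac1s+\theta-1$. The Hardy--Littlewood--Sobolev inequality in time gives $\na\cT f\in L^q(U\times(0,1))$. If $\ka_1=0$, we apply this with a slightly smaller $s$. If $\ka_1<0$, then $t^{-1/(2p)}\in L^{s'}(0,1)$. We take $q=\infty$ in \eqref{LpLq} and truncate the time integral as in the previous proof.\qed

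\subsection{Proof of Proposition \ref{second}}

Here $\ka=\ka_2$. Thus $1<s<2$ and
\begin{equation}\label{beta}
\ka\Big(1+\frac2{p'}\Big)=\frac2s-1=:\beta\in(0,1).
\end{equation}
We extend $f$ and $F$ by zero for $t>1$, and $w$ by $S(t-1)w(1)$. We denote by $\hat w(\la)=\int_0^\infty e^{-\la t}w(t)\,dt$ the Laplace transform on the line $\la=1+i\xi$. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_{\mathbb R}\norm{\hat w}_{H^1}^2\,d\xi<\infty .
\end{equation}
For $\Psi\in V\cap W^{1,\infty}$ we have
\begin{equation}\label{laplace}
\la\pr{\hat w}\Psi=-\pr{\na\hat w}{\na\Psi}+\pr{\hat f}\Psi-\pr{\hat F}{\na\Psi}.
\end{equation}
In particular, $\hat w(\la)$ is a $\la$-solution in $\Om_R(x_0)$.

\smallskip
\noindent$\bullet$ \emph{Step 1: Kato's corrector.} Let $Y$ be as in Lemma \ref{negative}. For $\varphi\in Y$ with $\norm\varphi_Y\le1$ and $0<\ell\le1$, put
\[
\Phi=\bP\varphi,\qquad\Theta_\ell=\dv\big(\eta(d/\ell)\,d\,(\Phi\otimes\na d-\na d\otimes\Phi)\big),\qquad\Psi_\ell=\Phi-\Theta_\ell .
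\]
The field $\Phi$ is bounded in $H^{j_0}\subset W^{2,\infty}$ and is tangent to $\pa\Om$. Hence $\Theta_\ell=\Phi$ on $\pa\Om$. As the matrix is skew-symmetric, $\dv\Theta_\ell=0$, and so $\Psi_\ell\in V\cap W^{1,\infty}$. For $j=0,1$,
\[
|\na^j\Theta_\ell|\le C\ell^{-j}\mathbf 1_{\{d\le\ell\}}\big(|\Phi|+|\na\Phi|+|\na^2\Phi|\big).
\]
With \eqref{hardy}, this gives
\[
\norm{d\,\Theta_\ell}_2\le C\ell^{3/2},\quad\norm{\na\Psi_\ell}_2\le C\ell^{-1/2},\quad|\na\Psi_\ell|\le C/d,\quad\norm{\Theta_\ell}_{L^{p'}(K)}\le C\ell^{1/p'} .
\]
Define functions of $t$ with values in the Hilbert space $Y^*$ by
\[
\mathfrak a_\ell(t):\varphi\mapsto\pr{F(t)}{\na\Psi_\ell},\qquad\mathfrak b_\ell(t):\varphi\mapsto\pr{f(t)}{\Theta_\ell}.
\]
With $G(t)=\norm{f(t)}_p$, extended by zero outside $(0,1)$, we have
\begin{equation}\label{ab}
\norm{\mathfrak a_\ell(t)}_{Y^*}\le C\norm{u(t)}_2\norm{u(t)}_{H^1},\qquad\norm{\mathfrak b_\ell(t)}_{Y^*}\le C\ell^{1/p'}G(t).
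\end{equation}
In particular, $\mathfrak a_\ell$ is bounded in $L^2(0,\infty;Y^*)$ uniformly in $\ell$.

Since $\varphi-\Phi$ is a gradient and $\varphi=0$ on $K$, condition \eqref{sol} gives $\pr f\Phi=0$. Also $\pr{\hat w}\varphi=\pr{\hat w}{\Psi_\ell}+\pr{\hat w}{\Theta_\ell}$. Using \eqref{laplace} for the first term and Hardy's inequality for the second, we obtain
\begin{equation}\label{katoest}
|\la|\norm{\hat w}_{Y^*}\le C\big(\ell^{-1/2}+|\la|\ell^{3/2}\big)\norm{\hat w}_{H^1}+\|\hat{\mathfrak a}_\ell\|_{Y^*}+\|\hat{\mathfrak b}_\ell\|_{Y^*}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Step 2: regularity in time.} For $j\ge0$ let $I_j=\{\xi:2^j\le|\la|<2^{j+1}\}$ and $\ell_j=2^{-\ka j}$. On $I_j$ we have $|\la|\ell_j^2\le2$, because $\ka>\frac12$. Thus \eqref{katoest} implies
\begin{equation}\label{dyadic}
|\la|^{2-\ka}\norm{\hat w}_{Y^*}^2\le C\norm{\hat w}_{H^1}^2+C2^{-\ka j}\Big(\|\hat{\mathfrak a}_{\ell_j}\|_{Y^*}^2+\|\hat{\mathfrak b}_{\ell_j}\|_{Y^*}^2\Big)\qquad\text{on }I_j .
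\end{equation}
We integrate over $I_j$ and sum in $j$. The first two terms on the right give finite sums by \eqref{planch}, \eqref{ab} and Plancherel's theorem.

For the last term, let $P_j(t)=2^je^{-2^jt}\mathbf 1_{\{t>0\}}$. Then $|\hat P_j(\la)|=2^j/|2^j+\la|\ge\frac13$ on $I_j$. Since $P_j\ge0$, Plancherel's theorem and \eqref{ab} yield
\[
\int_{I_j}\|\hat{\mathfrak b}_{\ell_j}\|_{Y^*}^2\,d\xi\le C\norm{P_j*\mathfrak b_{\ell_j}}_{L^2(\mathbb R;Y^*)}^2\le C\ell_j^{2/p'}\norm{P_j*G}_{L^2(\mathbb R)}^2 .
\]
By \eqref{beta}, $2^{-\ka j}\ell_j^{2/p'}=2^{-\beta j}$. Furthermore,
\begin{align*}
\sum_{j\ge0}2^{-\beta j}\norm{P_j*G}_{L^2(\mathbb R)}^2&=\frac1{2\pi}\int_{\mathbb R}\sum_{j\ge0}\frac{2^{-\beta j}4^j}{4^j+\xi^2}\,|\hat G(i\xi)|^2\,d\xi\\
&\le C\int_{\mathbb R}|\xi|^{-\beta}|\hat G(i\xi)|^2\,d\xi\le C\norm G_{L^s}^2,
\end{align*}
where the last step is the embedding $L^s(\mathbb R)\subset\dot H^{-\beta/2}(\mathbb R)$. Hence $\int|\la|^{2-\ka}\norm{\hat w}_{Y^*}^2\,d\xi<\infty$. By Lemma \ref{negative} and \eqref{planch}, it follows that
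\begin{equation}\label{timereg}
\int_{\mathbb R}|\la|^{2-\ka}\norm{\hat w}_{L^2(\Om_{R/2}(x_0))}^2\,d\xi<\infty .
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Step 3: the gradient.} Let $q=3/\ka$ and $U=\Om_{R/4}(x_0)$. By \eqref{loc2} and \eqref{weight},
\[
\norm{\na\hat w}_{L^q(U)}^2\le C|\la|^{1-1/q}\norm{\hat w}_{L^2(\Om_{R/2}(x_0))}^2 .
\]
We apply the embedding $H^{\frac12-\frac1q}(\mathbb R)\subset L^q(\mathbb R)$ in time for each $x$, and then Minkowski's inequality, which is allowed as $q\ge2$. This gives
\[
\norm{e^{-t}\na w}_{L^q(U\times(0,\infty))}^2\le C\int_{\mathbb R}|\la|^{1-\frac2q}\norm{\na\hat w}_{L^q(U)}^2\,d\xi\le C\int_{\mathbb R}|\la|^{2-\frac3q}\norm{\hat w}_{L^2(\Om_{R/2}(x_0))}^2\,d\xi,
\]
which is finite by \eqref{timereg}.\qed

\subsection{Proof of Proposition \ref{lower}}

Let $\Phi=\bP a=a-\na\phi$. The function $\phi$ is harmonic in $\Om$ and smooth in $\bOm$, and $\pa_d\phi=a\cdot\na d$ on $\pa\Om$. Since $a_n(x_*)\ne0$, $\phi$ is not constant. Outside $K$ we have $\Phi=-\na\phi$. By uniqueness in the Cauchy problem for the Laplace equation, $\Phi$ cannot vanish on a nonempty open subset of $\pa\Om\setminus K$.

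We can therefore choose $x_1$ in the given set with $\Phi(x_1)\ne0$. Let $\ee=\Phi(x_1)/|\Phi(x_1)|$. Take $\de$ so small that $B_{4\de}(x_1)\cap K=\emptyset$ and $\ee\cdot\Phi\ge\frac12|\Phi(x_1)|$ in $\Om_\de(x_1)$.

The field $z=\la\cR_\la a$ is a $\la$-solution in $\Om_{4\de}(x_1)$, and $z\to\Phi$ in $L^2$ as $\la\to+\infty$. By Lemma \ref{local}, its harmonic part $H$ is bounded in $C^1(\overline{\Om_{2\de}(x_1)})$, and $z-H\to0$ in $L^2(\Om_{2\de}(x_1))$. Hence $H\to\Phi$ uniformly in $\Om_\de(x_1)$. Differentiating \eqref{expansion}, we get in this set
\[
\pa_dz=\mu e^{-\mu d}|\na d|^2H+O(1).
\]
So there is $c>0$ such that $\ee\cdot\pa_dz\ge2c\mu$ where $d\le1/\mu$, provided $\mu$ is large. On the other hand, \eqref{offR} and \eqref{aell} give
\[
|\na(\la\cR_\la\dv F_\ell)|\le C\mu^2\norm{F_\ell}_1\le C\mu^2\ell\le C\ep\mu\qquad\text{in }\Om_\de(x_1).
\]
It remains to choose $\ep$ with $C\ep\le c$.\qed

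\section{Proofs of Theorems for the Stokes system}\label{sec5}

\subsection{Proof of Theorem \ref{thm-sing}}

Since $\ka<1$, we can fix $k$ and $m$ such that
\begin{equation}\label{km}
\frac\ka2<\frac1k<\frac12,\qquad2n<m<\infty,\qquad\frac2k+\frac nm<1 .
\end{equation}
Let $\cX$ be the Banach space of all $f\in\cF^{s,p}(K)$ for which
\[
\norm f_\cX=\norm f_{L^s_tL^p_x}+\norm f_{L^1_tL^2_x+L^2_tH^{-1}_x}+\norm{\cT f}_{L^k_tL^m_x}
\]
is finite. The last term is included for use in Section \ref{sec6}. By \eqref{energy} and Proposition \ref{first}, for each $f\in\cX$ the field $w=\cT f$ has all the properties stated in the theorem, except possibly \eqref{blow}.

Fix $Q=\Om_r(x_0)\times I$ and $q$ as in \eqref{blow}. We claim that there is no constant $C$ such that
\begin{equation}\label{false}
\norm{\pa_d\cT f}_{L^q(Q)}\le C\norm f_\cX\qquad\text{for all }f\in\cX .
\end{equation}
The theorem follows from this claim. Indeed, for each integer $N$ the set
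\[
\{f\in\cX:\norm{\pa_d\cT f}_{L^q(Q)}\le N\}
\]
is convex and symmetric, and it is closed by \eqref{energy} and Fatou's lemma. If it had an interior point, \eqref{false} would hold. So the set of $f$ with $\pa_d\cT f\in L^q(Q)$ is meagre in $\cX$. It suffices to verify \eqref{blow} for countably many pairs $(Q,q)$, and Baire's theorem provides an $f$ which works for all of them.

To prove the claim, fix $t_1\in I$. Take $x_1\in(\pa\Om\setminus K)\cap B_r(x_0)$ and $\ee,\de,\ep$ from Proposition \ref{lower}, with $B_\de(x_1)\subset B_r(x_0)$. For large $\la=\mu^2$ we set
\[
\nu=\max\{\ka,\tfrac12\},\qquad\ell=\ep\la^{-\nu},\qquad\theta_\la(t)=\la e^{\la(t-t_1)}\mathbf 1_{(0,t_1)}(t),\qquad f_\la=\theta_\la(t)\,a_\ell(x).
\]
Then $\mu\ell\le\ep$. From now on the constants may depend on $\ep$ and $t_1$, but not on $\la$.

\smallskip
\noindent$\bullet$ \emph{The norm of $f_\la$.} We have $\norm{\theta_\la}_{L^\rho}\le\la^{1-1/\rho}$ and $f_\la=\theta_\la a-\theta_\la\dv F_\ell$. By \eqref{aell},
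\begin{equation}\label{norm1}
\norm{f_\la}_{L^s_tL^p_x}\le C\la^{\frac1{s'}+\frac\nu{p'}},\qquad\norm{f_\la}_{L^1_tL^2_x+L^2_tH^{-1}_x}\le C\big(1+(\la\ell)^{1/2}\big)\le C\la^{\frac{1-\nu}2}.
\end{equation}
By \eqref{semi}, $\norm{\cT f_\la(t)}_m\le C+C\int_0^t(t-\tau)^{-1/2}\theta_\la(\tau)\,d\tau$. The Hardy--Littlewood--Sobolev inequality then gives
\begin{equation}\label{norm2}
\norm{\cT f_\la}_{L^k_tL^m_x}\le C\la^{\frac12-\frac1k}.
\end{equation}
In both cases of \eqref{kappa} one has $\frac1{s'}+\frac\nu{p'}=\frac{1-\ka}2$. Since $\nu\ge\ka$ and $\frac1k>\frac\ka2$, we conclude that
\begin{equation}\label{norm3}
\norm{f_\la}_\cX\le C\mu^{1-\ka}.
\end{equation}

\smallskip
\noindent$\bullet$ \emph{The normal derivative.} With $z=\la\cR_\la a_\ell$, the solution is given for $0\le t\le t_1$ by
\[
\cT f_\la(t)=e^{\la(t-t_1)}z-e^{-\la t_1}S(t)z .
\]
As $\norm z_2\le C\ell^{-1/2}\le C\mu$, the last term is bounded in $C^1_b(\bOm)$ uniformly for $t\ge t_1/2$ and $\la\ge1$. By Proposition \ref{lower}, for large $\la$,
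\begin{equation}\label{low}
\ee\cdot\pa_d\cT f_\la(x,t)\ge c\mu\quad\text{if }x\in\bOm\cap B_\de(x_1),\ d(x)\le\mu^{-1},\ t_1-\mu^{-2}\le t\le t_1 .
\end{equation}

\smallskip
\noindent$\bullet$ (Case $\ka>0$) The set in \eqref{low} has measure at least $c\mu^{-3}$, so $\norm{\pa_d\cT f_\la}_{L^q(Q)}\ge c\mu^{1-3/q}$. Since $3/q<\ka$, this and \eqref{norm3} rule out \eqref{false} as $\mu\to\infty$.

\smallskip
\noindent$\bullet$ (Case $\ka=0$) Now $q=\infty$, $\nu=\frac12$ and $\frac2s=1+\frac1{p'}$. For a large integer $J$ let
\[
f=\sum_{j=J+1}^{2J}2^{-j}f_{4^j}.
\]
By \eqref{aell}, for $t<t_1$,
\[
\norm{f(t)}_p\le C\sum_{j\le2J}4^{j/s}e^{-4^j(t_1-t)}\le C\min\big\{(t_1-t)^{-1},16^J\big\}^{1/s}.
\]
Thus $\norm f_{L^s_tL^p_x}\le CJ^{1/s}$. The other two terms of $\norm f_\cX$ are bounded independently of $J$, by \eqref{norm1} and \eqref{norm2}. On the other hand, \eqref{low} gives $\ee\cdot\pa_d\cT f\ge cJ$ on a subset of $Q$ of positive measure. Since $s>1$, \eqref{false} fails again.\qed

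\subsection{Proof of Theorem \ref{thm-reg}}

By \eqref{duhamel}, $w=S(\cdot)w(0)+\cT f$. The first term belongs to $\cE$, and its gradient is continuous in $\bOm\times(0,1]$. In particular $\cT f\in\cE$. If $\ka\le\frac12$, then $\ka=\ka_1$ and we apply Proposition \ref{first}. If $\ka>\frac12$, we apply Proposition \ref{second} with $F=0$.\qed

\begin{rem}\label{nonsol}
Suppose that $f\in L^s_tL^p_x$, $1<s<2$, is supported in $K$ but does not satisfy \eqref{sol}. Using the first bound of \eqref{zeta} in the proof of Proposition \ref{off}, we get $|\na S(t)g(x)|\le C\varpi_t(x)\norm g_1$. This is the second bound of \eqref{LpLq} with $p=1$. The proof of Proposition \ref{first} then gives $\na w\in L^q_{\rm loc}(D)$ with $3/q=2/s-1$, and again $q>3$.
\end{rem}

\section{The Navier--Stokes equations}\label{sec6}

The propositions of Section \ref{sec3} remain valid on an interval $(0,T)$ with $T\le1$, as one sees by extending the data by zero. We first split the convection term into a near and a far part.

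\begin{lemm}\label{nonlin}
Let $u\in\cE$ be bounded in $\Om_R(x_0)\times(0,T)$. Let $\chi\in C_c^\infty(B_R(x_0))$ satisfy $0\le\chi\le1$ and $\chi=1$ in $B_{R/2}(x_0)$, and put
\begin{equation}\label{split}
v_1=-\cT\dv(\chi u\otimes u),\qquad v_2=-\cT\dv\big((1-\chi)u\otimes u\big).
\end{equation}
Then, on the time interval $[0,T]$:
\begin{itemize}
\item[(i)] $\na v_2$ is continuous in $(\bOm\cap B_{R/2}(x_0))\times[0,T]$;
\item[(ii)] $v_1\in\cE$, and $\na v_1\in L^q(\Om\times(0,T))$ for all $1<q<\infty$;
\item[(iii)] if $\na u\in L^q(\Om_R(x_0)\times(0,T))$ for some $q>n+2$, then $\na v_1$ is continuous in $\bOm\times[0,T]$.
\end{itemize}
\end{lemm}

\begin{proof}
Part (i) is Proposition \ref{far}. Since $\chi u\otimes u$ is bounded and compactly supported, (ii) follows from \eqref{energy} and \eqref{max}. In (iii) we have $\dv(\chi u\otimes u)\in L^q(\Om\times(0,T))$, and we use the first estimate in \eqref{max}.
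\end{proof}

\subsection{Proofs of Theorem \ref{thm-free} and Theorem \ref{thm-NS} (ii)}

The conclusions are local, so it suffices to prove them near $x_0$, and we may assume that $R\le1$. We shift time so that $t_1=0$, and put $T=t_2-t_1$. By \eqref{duhamel},
\begin{equation}\label{decomp}
u=S(\cdot)u(0)+\cT f+v_1+v_2 ,
\end{equation}
and the first term has a continuous gradient for $t>0$.

In the setting of Theorem \ref{thm-free}, $\na\cT f$ is continuous by \eqref{max}. In the setting of Theorem \ref{thm-NS} with $\ka<0$, it is continuous near $x_0$ by Proposition \ref{first}. In both cases, Lemma \ref{nonlin} (i) and (ii) show that $\na u\in L^q_{\rm loc}$ for all $q<\infty$, near $x_0$ and for $0<t\le T$. We now repeat the decomposition with a smaller ball and a slightly later initial time. Then Lemma \ref{nonlin} (iii) applies, and all four terms in \eqref{decomp} have continuous gradients.

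If $0\le\ka\le\frac12$, the assertion follows from \eqref{decomp}, Proposition \ref{first} and Lemma \ref{nonlin} (i), (ii). If $\ka>\frac12$, we observe that
\[
\cT\big(f-\dv((1-\chi)u\otimes u)\big)=u-S(\cdot)u(0)-v_1\in\cE .
\]
By Proposition \ref{second}, the gradient of this field is in $L^{3/\ka}(\Om_{R/8}(x_0)\times(0,T))$. Lemma \ref{nonlin} (ii) completes the proof.\qed

\subsection{Proof of Theorem \ref{thm-NS} (i)}

Let $f\in\cX$ and $w=\cT f$ be as in the proof of Theorem \ref{thm-sing}. Multiplying $f$ by a positive constant, we may assume that $\norm f_\cX$ is as small as we wish.

\smallskip
\noindent$\bullet$ \emph{Existence.} Let $Z=\cE\cap L^k_tL^m_x$, so that $\norm w_Z\le C\norm f_\cX$. Put $B(u,v)=-\cT\dv(u\otimes v)$. By \eqref{semi},
\[
\norm{B(u,v)(t)}_m\le C\int_0^t(t-\tau)^{-\frac12-\frac n{2m}}\norm{u(\tau)}_m\norm{v(\tau)}_m\,d\tau,
\]
and the kernel is in $L^{k'}(0,1)$ by \eqref{km}. Moreover, $\cE\subset L^{2m/n}_tL^{2m/(m-2)}_x$, so \eqref{km} also gives $\norm{u\otimes v}_{L^2_tL^2_x}\le C\norm u_{L^k_tL^m_x}\norm v_\cE$. Young's inequality and \eqref{energy} now yield
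\[
\norm{B(u,v)}_Z\le C\norm u_Z\norm v_Z .
\]
By the contraction principle there is $u\in Z$ with $u=w+B(u,u)$. It is a weak solution of \eqref{NS} with $u(0)=0$. Since $u\otimes u\in L^2_tL^2_x$, it satisfies the energy identity.

\smallskip
\noindent$\bullet$ \emph{Local boundedness.} Let $\ep_0=\frac14(1-\frac2k-\frac nm)>0$. Suppose that $u\in L^{k_1}(0,1;L^m_{\rm loc}(\bOm\setminus K))$ for some $k_1\in[k,\infty]$. For $x_0\in\bOm$ with $\overline{B_R(x_0)}\cap K=\emptyset$, write $u=w+v_1+v_2$ as in \eqref{split}. The fields $w$ and $v_2$ are bounded near $x_0$, for $0\le t\le1$, by Propositions \ref{first} and \ref{far}.

The function $\norm{\chi u\otimes u}_{m/2}$ is the product of at most an $L^k$ function and an $L^{k_1}$ function of time. Hence \eqref{semi} and Young's inequality give
\[
v_1\in L^{k_2}_tL^m_x,\qquad\frac1{k_2}=\max\Big\{0,\frac1{k_1}-\ep_0\Big\}.
\]
Thus the assumption holds with $k_2$ in place of $k_1$. Starting from $k_1=k$, we reach $k_1=\infty$ in finitely many steps. Then
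\[
\norm{v_1(t)}_\infty\le C\int_0^t(t-\tau)^{-\frac12-\frac nm}\,d\tau\le C,
\]
because $m>2n$. So $u$ is locally bounded in $D_0=(\bOm\setminus K)\times[0,1]$.

\smallskip
\noindent$\bullet$ \emph{The singularity.} By Lemma \ref{nonlin} (i) and (ii), $\na(u-w)\in L^q_{\rm loc}(D_0)$ for all $q<\infty$. If $\ka>0$, then $u$ therefore inherits \eqref{blow} from $w$. If $\ka=0$, Proposition \ref{first} shows that $\na u\in L^q_{\rm loc}(D_0)$ for all $q<\infty$. By Lemma \ref{nonlin} (i) and (iii), $\na(u-w)$ is then continuous in $D_0$, and $u$ again inherits \eqref{blow}.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{local}}

We write $X\lesssim X'$ if $X\le Cr^{-N}X'$ with $C$ and $N$ depending only on $\Om$. It is enough to prove each estimate at the center $x_0$, because it can then be applied to the balls $B_{r/2}(x)$ with $x\in\Om_{r/2}(x_0)$. We abbreviate $\Om_r=\Om_r(x_0)$. We set $r_1=c_0r/\mu$, where $c_0=\min\{r_0,\frac14\}$, and
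\[
\norm v_\mu=\sum_{j=0}^2\mu^{-j}\norm{\na^jv}_{L^2(\Om_{r/2})}.
\]

\smallskip
\noindent$\bullet$ \emph{Step 1: a first bound.} Cover $\Om_{r/2}$ by balls of radius $r_1$, centered in $\Om_{r/2}$, whose doubles have bounded overlap. On each ball we apply \eqref{stat} with $g=-\la z$, noting that $r_1^2|\la|\le1$. After summation, and since $H=z-\la^{-1}\Delta z$, we get
\begin{equation}\label{step1}
\norm z_\mu+\norm H_{L^2(\Om_{r/2})}\lesssim M .
\end{equation}

\smallskip
\noindent$\bullet$ \emph{Step 2: the harmonic part.} Put $h=-\pi/\la$. Then $\Delta h=0$, $H=\na h$, and
\begin{equation}\label{zh}
z-\la^{-1}\Delta z-\na h=0 .
\end{equation}
Let $c_1\in(0,\frac1{16})$ be a small constant depending on $\Om$. If $\operatorname{dist}(x_0,\pa\Om)\ge c_1r$, the bounds for $\na^jH(x_0)$ follow from \eqref{step1} and the interior estimates for harmonic functions.

Otherwise, after a rotation, $\Om$ is given in $B_{8c_1r}(x_0)$ by $x_n>\gamma(x')$, where the derivatives of $\gamma$ are bounded in terms of $\Om$. Take a standard cutoff $\chi\in C_c^\infty(B_{8c_1r}(x_0))$ with $\chi=1$ in $B_{4c_1r}(x_0)$. With $\sigma=(x_n-\gamma(x'))\chi$, define
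\[
X_i=(\pa_n\sigma)\pa_i-(\pa_i\sigma)\pa_n,\qquad L_iv=(X_i\cdot\na)v-(v\cdot\na)X_i\qquad(1\le i\le n-1).
\]
The vector fields $X_i$ are compactly supported, divergence free and tangent to $\pa\Om$. Consequently, if $v$ is divergence free and vanishes on $\pa\Om$, then so does $L_iv$.

For $\alpha=(i_1,\dots,i_l)$ put $|\alpha|=l$, $z_\alpha=L_{i_l}\cdots L_{i_1}z$ and $h_\alpha=X_{i_l}\cdots X_{i_1}h$. We use two commutation properties. First, the principal part of $L_i$ is scalar, so its commutator with a matrix differential operator of order two has order at most two. Second, for a scalar function $\phi$,
\[
L_i\na\phi=\na(X_i\phi)-\big(\na X_i+(\na X_i)^{\top}\big)\na\phi .
\]
Applying the $L_i$ to \eqref{zh}, we obtain by induction, for $|\alpha|\ge1$,
\begin{equation}\label{comm}
z_\alpha-\la^{-1}\Delta z_\alpha-\na h_\alpha=\sum_{|\alpha'|<|\alpha|}\big(\la^{-1}\mathcal D_{\alpha\alpha'}z_{\alpha'}+\mathcal M_{\alpha\alpha'}\na h_{\alpha'}\big).
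\end{equation}
Here the $\mathcal D_{\alpha\alpha'}$ are differential operators of order at most two and the $\mathcal M_{\alpha\alpha'}$ are matrices. Their coefficients do not depend on $\la$, are supported in $\operatorname{supp}\chi$, and are bounded by a constant times a power of $1/r$.

For $|\alpha|\ge1$, the extensions of $z_\alpha$ and $h_\alpha$ by zero belong to $C_c^\infty(\bOm)$. The field $z_\alpha$ is divergence free and vanishes on $\pa\Om$. So the global estimate \eqref{res}, with $\rho=2$, applies to \eqref{comm} multiplied by $\la$. It gives
\[
\norm{z_\alpha}_\mu+\norm{\na h_\alpha}_{L^2(\Om_{r/2})}\lesssim\sum_{|\alpha'|<|\alpha|}\Big(\norm{z_{\alpha'}}_\mu+\norm{\na h_{\alpha'}}_{L^2(\Om_{r/2})}\Big).
\]
By induction and \eqref{step1}, $\norm{\na h_\alpha}_{L^2(\Om_{r/2})}\lesssim M$ for $|\alpha|\le j_0+n$.

In the coordinates $y=(x',x_n-\gamma(x'))$ we have $X_i=\pa_{y_i}$ in $\Om_{4c_1r}$. Thus we have bounded the tangential derivatives of $\na_yh$ in $L^2(\Om_{4c_1r})$. The equation $\Delta h=0$ reads
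\[
(1+|\na\gamma|^2)\,\pa_{y_n}^2h=-\Delta_{y'}h+2\na\gamma\cdot\na_{y'}\pa_{y_n}h+(\Delta\gamma)\,\pa_{y_n}h .
\]
By induction on the number of normal derivatives, it gives $\norm H_{H^{j_0+n}(\Om_{4c_1r})}\lesssim M$. Sobolev's embedding yields $|\na^jH(x_0)|\lesssim M$ for $j\le j_0$. As explained above, the same bounds then hold throughout $\Om_{r/2}$.

\smallskip
\noindent$\bullet$ \emph{Step 3: the remainder.} The field $b=z-H+e^{-\sqrt\la d}H$ vanishes on $\pa\Om\cap B_r(x_0)$, and $\norm b_{L^2(\Om_{r/2})}\lesssim M$. Since $(\la-\Delta)(z-H)=0$ and $\Delta H=0$,
\[
(\la-\Delta)b=g:=e^{-\sqrt\la d}\Big(\la(1-|\na d|^2)H+\sqrt\la\,\big(2\pa_dH+H\Delta d\big)\Big).
\]
The factor $1-|\na d|^2$ vanishes near $\pa\Om$. Hence $|g|\lesssim\mu M$ in $\Om_{r/2}$.

Let $\vartheta=\chi_1e^{-\ep\mu|x-x_0|}$, where $\chi_1\in C_c^\infty(B_{r/2}(x_0))$ is a standard cutoff equal to $1$ in $B_{r/4}(x_0)$. Testing the equation with $\vartheta^2\bar b$, we get
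\[
\la\norm{\vartheta b}_2^2+\norm{\vartheta\na b}_2^2=\int_\Om\vartheta^2g\cdot\bar b-2\int_\Om\vartheta\,\bar b\cdot(\na\vartheta\cdot\na)b .
\]
Because $\la\in\Sigma$, the modulus of the left side is at least $c(\mu^2\norm{\vartheta b}_2^2+\norm{\vartheta\na b}_2^2)$. It follows that
\[
\mu\norm{\vartheta b}_2\le C\mu^{-1}\norm{\vartheta g}_2+C\norm{\,|\na\vartheta|\,b}_2 .
\]
We have $|\na\vartheta|\le\ep\mu\vartheta+Cr^{-1}e^{-\ep\mu r/4}$ in $B_{r/2}(x_0)$, and $\norm\vartheta_2\le C\mu^{-n/2}$. Fixing $\ep$ small and absorbing, we obtain
\[
\mu\norm{\vartheta b}_2\lesssim\mu^{-n/2}M+e^{-\ep\mu r/4}M\lesssim\mu^{-n/2}M .
\]
In $\Om_{r_1}$ we have $\vartheta\ge c$, and $r_1^2|\la|\le1$. The local $C^1$ estimate for the Dirichlet problem for $\la-\Delta$, rescaled to this set, gives
\[
|b(x_0)|+r_1|\na b(x_0)|\le Cr_1^{-n/2}\norm b_{L^2(\Om_{r_1})}+Cr_1^2\norm g_{L^\infty(\Om_{r_1})}\lesssim\mu^{-1}M .
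\]
This proves \eqref{loc1}. Finally, \eqref{loc2} follows from \eqref{expansion}, \eqref{loc1} and $|e^{-\sqrt\la d}|\le e^{-\mu d/3}$.\qed

\subsection{Proof of Lemma \ref{negative}}

Put $E(r)=\norm z_{L^2(\Om_r(x_0))}$, and let $R/2\le r<r'\le R$. Take a standard cutoff $\chi$ which equals $1$ in $B_r(x_0)$ and is supported in $B_{(r+r')/2}(x_0)$. We apply Lemma \ref{local} in balls of radius $(r'-r)/2$ and use \eqref{weight} with $q=1$. For some $N$, this gives
\[
\|\chi\bar H\|_Y+\norm z_{L^\infty(\Om\cap\operatorname{supp}\chi)}+\mu\norm{\chi(z-H)}_1\le C(r'-r)^{-N}E(r').
\]
Therefore, with a larger $N$,
\[
E(r)^2\le|\pr z{\chi\bar H}|+|\pr z{\chi(\bar z-\bar H)}|\le C(r'-r)^{-N}\big(\norm z_{Y^*}+\mu^{-1}E(r')\big)E(r').
\]
Let $R/2\le R_1<R_2\le R$. By Young's inequality, for $R_1\le r<r'\le R_2$,
\[
E(r)\le\tfrac12E(r')+C(r'-r)^{-N}\big(\norm z_{Y^*}+\mu^{-1}E(R_2)\big).
\]
We iterate this along the radii $R_2-\theta^i(R_2-R_1)$, $i\ge0$, where $\theta\in(0,1)$ and $\theta^N>\frac12$. The result is
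\[
E(R_1)\le C(R_2-R_1)^{-N}\big(\norm z_{Y^*}+\mu^{-1}E(R_2)\big).
\]
The lemma follows by using this with $(R_1,R_2)=(\frac R2,\frac{3R}4)$ and then with $(R_1,R_2)=(\frac{3R}4,R)$.\qed

\end{document}
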